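\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Jbr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\lp}{\lessapprox}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title[Evaporation of solitons in the 2D-SP system]{The evaporation time of solitons in the two-dimensional Schr\"odinger-Poisson system}
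\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Schr\"odinger-Poisson system with repulsive coupling $\la$ and a focusing mass-subcritical power. A soliton of mass $M$ and frequency $\omega$ is shown to have maximal lifetime $\exp\exp((2\pi\omega/M+o(1))/\la)$ as $\la\to0$. We also prove that every solution of finite variance disperses, with no smallness or symmetry assumption, and that its local mass is bounded by a negative power of $\log\log t$. For powers $p<2$, no uniform bound can be better than such a power. The key is a virial identity for half-planes whose boundary is moved so as to avoid all solitons.
\end{abstract}
\maketitle

\section{Introduction}
We study the long-time behavior of solutions to
\begin{equation}\label{eq:SP}
\left\{\begin{aligned}
&i\partial_tu+\tfrac12\Delta u=\la Pu-|u|^{p-1}u,\quad (t,x)\in\R^{1+2},\\
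&P=-\tfrac1{2\pi}\log|x|*|u|^2,\qquad u(0)=u_0,
\end{aligned}\right.
\end{equation}
where $\la>0$ and $1<p<3$. Masaki \cite[Theorems 1.4 and 1.5]{Ma} proved global well-posedness, although $P$ diverges at infinity. We take data in $\Sigma=\{f\in H^1:|x|f\in L^2\}$, which the flow preserves by the usual argument \cite{Caz}. The mass $M=\norm{u}_2^2$ is conserved, and so is the energy
\[
\cE=\cE_0(u)-\frac\la{4\pi}\iint\log|x-y|\,|u(x)|^2|u(y)|^2,\quad
\cE_0(u)=\frac12\norm{\nabla u}_2^2-\frac2{p+1}\norm u_{p+1}^{p+1}.
\]
The Poisson term pushes the mass apart, the power holds it together, and the question is which of them prevails.

For $\la=0$ the power prevails. Let $Q$ be the positive radial solution of $-\frac12\Delta Q+\omega Q=Q^p$, where $\omega>0$, and put $M_Q=\norm Q_2^2$. It minimizes $\cE_0$ at fixed mass, and minimizing sequences converge to it up to symmetries \cite{CL,Kw}. Hence $e^{i\omega t}Q$ is stable for all time. For $\la>0$, the soliton creates a potential $-\frac{\la M_Q}{2\pi}\log|x|$, which reaches the level $-\omega$ at the radius $R_*=\exp(2\pi\omega/\la M_Q)$. As in Gamow's theory of alpha decay \cite{Ga}, one guesses that mass tunnels through this barrier at a rate of roughly $e^{-R_*}$. The barrier is made by the solution itself, however, and other solitons may cross it.

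Our main result confirms the guess, with the exact constant. Let $T(\la,\eta)$ be the supremum of those $T$ for which some solution satisfies $\norm{u_0-Q}_\Sigma\le\eta$ and
\begin{equation}\label{eq:near}
\inf_{z\in\R^2}\norm{\,|u(t)|-Q(\cdot-z)}_2\le\eta\qquad(0\le t\le T).
\end{equation}
\begin{theorem}\label{thm:life}
Let $1<p<3$. Then
\[
\lim_{\eta\to0}\limsup_{\la\to0}\Big|\la\log\log T(\la,\eta)-\frac{2\pi\omega}{M_Q}\Big|=0.
\]
\end{theorem}
The same mechanism destroys every other bound state, for any $\la>0$.
\begin{theorem}\label{thm:all}
Let $1<p<3$, $0<\la\le\la_0$, $\norm{u_0}_\Sigma\le B$ and $\eps>0$. There is $C=C(p,\la_0,B,\eps)$ such that, for $t\ge16$,
\begin{gather*}
\sup_{z\in\R^2}\int_{|x-z|<t^{1-\eps}}|u(t,x)|^2dx\le C\la^{-1/2}(\la\log\log t)^{-(p-1)/28},\\
\Big|\frac{\norm{\nabla u(t)}_2^2}{\log t}-\frac{\la M^2}{2\pi}\Big|\le C(\la\log\log t)^{-(p-1)/14}.
\end{gather*}
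\end{theorem}

\subsection{Consequent results}
The double logarithm in Theorem \ref{thm:all} is necessary when $p<2$, and it is absent from the asymptotic decay rate when $p>2$.
\begin{corollary}\label{cor:low}
Let $1<p<2$ and $\la,B>0$. For all large $t$,
\[
\sup_{\norm{u_0}_\Sigma\le B}\int_{|x|<\sqrt t}|u(t,x)|^2dx\ge c(\log\log t)^{-(3-p)/(4-2p)}.
\]
\end{corollary}
\begin{theorem}\label{thm:high}
Let $2<p<3$, $\la>0$, $\eps>0$ and $u_0\in\Sigma$. Then $\norm{u(t)}_4\to0$, and
\[
\sup_z\int_{|x-z|<t^{1-\eps}}|u(t,x)|^2dx=O\Big(\Big(\frac{\log\log t}{\log t}\Big)^{1/2}\Big).
\]
\end{theorem}
\begin{remark}
The powers of $\log\log t$ in Theorem \ref{thm:all} and Corollary \ref{cor:low} do not match, and we do not determine the best one. Nor do we identify the limiting shape of the density.
\end{remark}

A localized virial identity loses its sign when a soliton meets the region where the weight bends. We take the supremum of a penalized family of half-plane moments. The maximizing half-plane has little mass near its boundary, so the bad term gains a power. This shows that a lump of mass is usually isolated and well localized. Two convexity arguments then prove that its tail cannot be too thin, and that the Coulomb force carries this tail away. A modified energy gives the lower bound on the lifetime.

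Let us mention related work. Pseudo-conformal functionals for such systems are studied in \cite{DR}. In three dimensions the Coulomb potential decays, and bound states exist \cite{SS}. In the plane, \cite{CJ} states the existence of standing waves for repulsive coupling in a window of parameters; by Theorem \ref{thm:all}, no such wave lies in $\Sigma$. See \cite{SYZ} for bounded domains. Polynomially slow radiation of nonlinear bound states is proved in \cite{SW}, and Theorem \ref{thm:all} is a nonlinear analogue of Burq's logarithmic decay \cite{Bu}. We know of no earlier decay rate or lifetime estimate for \eqref{eq:SP}.

Several of our tools have known sources. Lemma \ref{lem:good} uses the bilinear virial identity of \cite{PV}, in the determinant form suggested by \cite{Se}. The localization of non-radiating waves follows the strategy of \cite{MM,Ta}. The exponential weights go back to \cite{FH,EKPV}, and energies corrected by a Morawetz term to \cite{RS}.

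Section \ref{sec:pre} contains the virial estimates. In Section \ref{sec:loc} we localize a lump, and in Section \ref{sec:proof} we prove Theorems \ref{thm:life} and \ref{thm:all}. Section \ref{sec:power} treats the dependence on $p$.

\section{Preliminaries}\label{sec:pre}
Constants may depend on $p,\la_0,B$, and on $\eps$ once it is fixed, but never on $\la$. We put
\[
\kappa=\frac\la{2\pi},\quad\theta=\frac{p-1}2,\quad c_p=\frac{p-1}{p+1},\quad\rho=|u|^2,\quad j=\operatorname{Im}(\bar u\nabla u),
\]
and $\rho(t,S)=\int_S\rho(t)$. We fix a smooth nonincreasing $\zeta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and write $\zeta_R(x)=\zeta(|x|/R)$. Finally,
\[
K(t)=\norm{(\nabla-ix/t)u}_2^2,\quad N(t)=\norm u_{p+1}^{p+1},\quad\mm(t)=\sup_z\rho(t,B(z,1)).
\]
Note that $\norm{\nabla|u|}_2^2\le K$.

\subsection{Virial identity}
The local conservation laws are $\partial_t\rho+\operatorname{div}j=0$ and
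\begin{equation}\label{eq:mom}
\partial_tj+\operatorname{div}\operatorname{Re}(\nabla u\otimes\nabla\bar u)-\tfrac14\nabla\Delta\rho-c_p\nabla|u|^{p+1}=-\la\rho\nabla P.
\end{equation}
For a real weight $a(t,x)$ with bounded $x$-derivatives of orders $2$ to $4$, let $\cP_a=\frac d{dt}\int a\rho=\int(a_t\rho+\nabla a\cdot j)$. Then
\begin{equation}\label{eq:vir}
\cP_a'=\int(a_{tt}\rho+2\nabla a_t\cdot j)+\cQ_a(u),
\end{equation}
where
\begin{align*}
\cQ_a(u)&=\int\big(D^2a(\nabla u,\nabla\bar u)-\tfrac14\Delta^2a\,\rho-c_p\Delta a\,|u|^{p+1}\big)+\Phi_a,\\
\Phi_a&=\frac\kappa2\iint\frac{(\nabla a(x)-\nabla a(y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y).
\end{align*}
If $a$ is convex, the integrand of $\Phi_a$ is nonnegative and $\cQ_a(u)\ge\cQ_a(|u|)$.

Put $Z(h)=\frac12(hh''-h'^2)=\frac12h^2(\log h)''$, and let $f$ be real. Integration by parts gives two identities. If $a=a(x_1)$ and $a''=h^2$, then
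\begin{equation}\label{eq:H1}
\int\big(a''(\partial_1f)^2-\tfrac14a''''f^2\big)=\int\big((\partial_1(hf))^2+Z(h)f^2\big).
\end{equation}
If $a$ is radial, $A=a'(r)$ vanishes near $r=0$, and $A'=h^2$, then
\begin{multline}\label{eq:H2}
\int\big(D^2a(\nabla f,\nabla f)-\tfrac14\Delta^2a\,f^2\big)\\
=\int\Big(\frac1r(\partial_r(\sqrt r\,hf))^2+\frac Ar|\nabla_\perp f|^2+\Big(Z(h)-\frac A{4r^3}\Big)f^2\Big),
\end{multline}
where $\nabla_\perp$ is the angular part of the gradient.

\subsection{Some estimates}
On a square $S$ of side $\ell$ carrying mass $m_S$, the Gagliardo-Nirenberg inequality reads
\begin{equation}\label{eq:GN}
\int_S|u|^{p+1}\ls m_S\Big(\ell^{-2}m_S+\int_S|\nabla|u||^2\Big)^\theta.
\end{equation}
In particular, $N\ls\mm^\theta(1+K)^\theta$. Define
\[
\cL(t)=\frac K2-\frac{2N}{p+1}-\frac\kappa2\iint\log\frac{|x-y|}t\rho(x)\rho(y).
\]
\begin{lemma}\label{lem:apr}
For $t\ge16$ we have $\norm{\nabla u}_2^2+K\ls\log t$ and $\norm{xu}_2\ls t\sqrt{\log t}$. Moreover,
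\begin{gather}
t\cL'=-K+2c_pN,\qquad\int_1^tK\frac{ds}s\ls\log t,\label{eq:L1}\\
\cL\ge\frac K4+\frac\kappa2\iint\log^+\frac t{|x-y|}\rho(x)\rho(y)-C\log\log t.\label{eq:L2}
\end{gather}
\end{lemma}
\begin{proof}
Energy conservation and Jensen's inequality give $\norm{\nabla u}_2^2\ls\log(2+\norm{xu}_2)$. Since $\norm{xu}_2\ls1+\int_0^t\norm{\nabla u}_2$, the first bounds follow. For $a=|x|^2/2t$ we have $\cL=\cE-\cP_a+\frac12\kappa M^2\log t$, so \eqref{eq:vir} gives the formula for $\cL'$. Inequality \eqref{eq:L2} follows from $N\ls K^\theta$ and Jensen's inequality. Integrating $t\cL'\le-K/2+C$ completes the proof.
\end{proof}

Fix an even $\chi\in C_0^\infty(\R)$, positive exactly on $(-1,1)$, with $\int\chi^2=1$. Let $\psi''=\chi^2$ and $\psi=0$ on $(-\infty,-1]$. Then $\psi(s)=s$ for $s\ge1$.
\begin{lemma}\label{lem:cut}
Let $|e|=1$, and let $y(t)$ and $\ell(t)\ge1$ be smooth. Put $s=(x\cdot e-y)/\ell$ and $a=\ell\psi(s)$. Let $m=\rho(t,\{|s|\le1\})$, $w=y'+\ell's$ and $\Pi=\int\chi(s)^2|\partial_eu-iwu|^2$. Then
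\[
\cP_a'\ge\frac\Pi{2\ell}+\Phi_a-|y''|\int\psi'(s)\rho-Cm\Big(|\ell''|+\frac1{\ell^3}+\frac{(1+\norm{\nabla|u|}_2^2)m^{\theta/2}}\ell\Big).
\]
\end{lemma}
\begin{proof}
Let $e=e_1$ and $f=|u|$. We have $\partial_1a_t=-\chi^2w/\ell$ and
\[
a_{tt}=\chi^2w^2/\ell+\ell''(\psi-s\psi')-y''\psi'.
\]
So the terms of \eqref{eq:vir} containing $\chi^2w$ or $\nabla u$ add up to $\Pi/\ell$. It remains to bound $\int\chi^2f^{p+1}$. As $|\partial_1f|\le|\partial_1u-iwu|$,
\[
\int\chi^2f^4\le\int\sup_{x_1}(\chi f)^2dx_2\cdot\sup_{x_2}\int_{|s|\le1}f^2dx_1\ls m(\Pi+m\ell^{-2})^{1/2}\norm{\nabla f}_2.
\]
By H\"older's inequality, $\int\chi^2f^{p+1}\ls m(\Pi+m\ell^{-2})^{\theta/2}\norm{\nabla f}_2^\theta$. Young's inequality concludes the proof, because $2/(2-\theta)\ge1+\theta/2$.
\end{proof}
The next lemma chooses a cut for which $m$ is small.
\begin{lemma}\label{lem:sel}
Let $\nu$ be a measure with finite first moment and mass at most $M$. Let $L\ge1$ and $\ell=\sqrt L$. If $z$ maximizes
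\[
\int\ell\psi\Big(\frac{x\cdot e-z}\ell\Big)d\nu-\frac{M(z-y)^2}{2L},
\]
then $y-L\le z\le y$ and $\nu(|x\cdot e-z|\le\ell)\le5M/\ell$.
\end{lemma}
\begin{proof}
The derivative in $z$ vanishes, which gives the first claim. The second difference with step $3\ell$ is nonpositive. Since $\psi(s+3)+\psi(s-3)-2\psi(s)$ is nonnegative, and at least $2$ for $|s|\le1$, we get $2\ell\,\nu(|x\cdot e-z|\le\ell)\le9M$.
\end{proof}
We combine these lemmas through a standard fact. Suppose a continuous function $F$ is touched from below at every $t$ by a $C^2$ function whose second derivative at $t$ is at least $\phi(t)$, with $\phi$ lower semicontinuous. Then $F''\ge\phi$ as distributions.

\section{Localization of a lump}\label{sec:loc}
Let $T$ be large, with $\la^{-1}\le\log T$. Put
\[
D=T^{1/6},\quad\sigma=\theta/120,\quad\delta=\sigma/5,\quad\beta=\delta/4,\quad\tau=D^{1+\sigma},\quad n=4/\theta.
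\]
\subsection{Isolation}
Let $f_z(x)=\min(1,(2-|x-z|/R)_+)$ and
\[
\Theta_R(t)=\sup\Big\{\int f_z\rho(t)\int f_{z'}\rho(t):10R\le|z-z'|\le100R\Big\}.
\]
Tile the plane by squares of side $R$, and use $mm'\le\Theta_R^{1/2}(m+m')$ for the relevant pairs of squares. This gives
\begin{equation}\label{eq:pair}
\iint_{12R\le|x-y|\le24R}\rho(x)\rho(y)\ls\Theta_R^{1/2}.
\end{equation}
We call $t_0\in[T,2T]$ \emph{good} if $\Theta_R(t)\le D^{-10\sigma}$ whenever $|t-t_0|\le3\tau$ and $R=2^kD\in[D,D^3]$. For such $t$,
\begin{equation}\label{eq:gap}
\rho(t,B(z,D))\gtrsim D^{-\sigma}\ \Longrightarrow\ \rho(t,\{10D\le|x-z|\le D^3\})\le D^{-8\sigma}.
\end{equation}
\begin{lemma}\label{lem:good}
The times in $[T,2T]$ which are not good have measure at most $TD^{-\sigma}$.
\end{lemma}
\begin{proof}
Fix $e$ and $R\in[D,D^3]$. Let $F(t,y)$ be the maximum in Lemma \ref{lem:sel}, with $\nu=\rho(t)$ and $L=R$. It is convex in $y$. Almost everywhere, $-F_y=\int\psi'\rho$ and $F_t=\int\psi'j\cdot e$, evaluated at a maximizer. Move the maximizing cut with any constant speed $\varsigma$ and apply Lemma \ref{lem:cut}. We obtain
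\[
F_{tt}+2\varsigma F_{ty}+\varsigma^2F_{yy}\ge\phi-E,\qquad E=CR^{-1-\theta/4}\log T,
\]
for $T/3<t<4T$, where
\[
\phi(t,y)=\kappa\iint_{x\cdot e>y+R,\ x'\cdot e<y-2R}\frac{(x-x')\cdot e}{|x-x'|^2}\rho(x)\rho(x').
\]
Mollify in $y$ at scale $R$, with a kernel bounded below by $c/R$ on $[-20R,20R]$. Mollify also in $t$, at a scale which we then send to zero. Since $\varsigma$ is arbitrary, the mollified functions satisfy
\[
F_{yy}(\phi-E)\le F_{tt}F_{yy}-F_{ty}^2=\partial_t(F_tF_{yy})-\partial_y(F_tF_{ty}).
\]
Here $\int F_{yy}dy=M$, $|F_t|\ls\sqrt{\log T}$, and $F_{ty}\to0$ as $|y|\to\infty$. Hence
\[
\int_{T/2}^{3T}\!\!\int F_{yy}\phi\,dy\,dt\ls\sqrt{\log T}+TE.
\]

Let $z,z'$ be as in the definition of $\Theta_R$, with corresponding masses $m\ge m'$. Choose $e$ from a fixed finite set, within angle $1/10$ of $z'-z$. Before mollification, $F_{yy}$ has mass at least $m$ on $z\cdot e+[-3R,4R]$, and $\phi\gtrsim\kappa mm'/R$ on $z\cdot e+[4R,6R]$. After mollification, therefore, $\int F_{yy}\phi\,dy\gtrsim\kappa m^2m'/R$. Summing over $e$, we find
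\[
\int_{T/2}^{3T}\Theta_R^{3/2}dt\ls TD^{-30\sigma}\log^2T.
\]
So $\{\Theta_R>\frac12D^{-10\sigma}\}$ has measure $O(TD^{-15\sigma}\log^2T)$ in $[T/2,3T]$. The Lipschitz constant of $\Theta_R$ is $O(\sqrt{\log T}/D)$. Each time with $\Theta_R>D^{-10\sigma}$ is thus the center of an interval of length $cD^{1-10\sigma}/\sqrt{\log T}$ in that set. The $3\tau$-neighborhood of these times has measure $O(TD^{-4\sigma}\log^3T)$, and there are $O(\log T)$ values of $R$.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $t_0$ be good, $|s-t_0|\le2\tau$, and $\rho(s,B(z,D))\ge D^{-\sigma}$. Put $M_0=\int\zeta_{D^2}(x-z)\rho(s)$. There is $\xi\in\R^2$ such that the solution
\[
v(t,x)=e^{-i\xi\cdot x-i|\xi|^2t/2}u(s+t,x+z+\xi t)
\]
has the following properties for $|t|\le\tau$. Here $\rho$ and $j$ refer to $v$.
\begin{enumerate}
\item $\rho(B_{100D})=M_0+O(D^{-8\sigma})$ and $\rho(B_{2D^2}\setminus B_{100D})\le D^{-8\sigma}$.
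\item $|\int\zeta_{D^2}j|\le D^{-1/2}$, $\norm{\nabla v}_2^2\ls D^\sigma\log T$, and $\int_{B_{2D^2}}|\nabla v|^2\ls1+K(s+t)$.
\item Every arc of length $1/100$ contains a direction $e$, called admissible, such that $\rho(\{|x\cdot e|\le2D^{3/2}\}\setminus B_{100D})\ls D^{-8\sigma}$ for all $|t|\le\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\xi$ so that $\int\zeta_{D^2}j=0$ at $t=0$. Then $|\xi|^2\ls D^\sigma\log T$, which bounds $\norm{\nabla v}_2$. By the conservation laws, with the Coulomb term symmetrized, $\int\zeta_{D^2}\rho$ and $\int\zeta_{D^2}j$ change by $O(\tau D^{2\sigma-2})$.

Suppose $\rho(B_{50D})\ge M_0/2$ up to time $t$. By \eqref{eq:gap}, all but $D^{-8\sigma}$ of the mass in $B_{2D^2}$ lies in some $B(z',10D)$ with $|z'|\le50D$, and (1) holds. The moment $\int\zeta_{100D}\,x\rho$ then has derivative $O(D^{-3\sigma})$, so it changes by $o(M_0D)$. At $t=0$ we may take $z'=0$. It follows that $|z'|\le21D$, and a continuity argument proves (1).

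Lemma \ref{lem:apr} gives $|z|\ls TD^\sigma$. On $B_{2D^2}$ we therefore have $(x+z+\xi t)/(s+t)=z/s+O(D^{-1})$. With $w=z/s-\xi$, this means $\norm{\nabla v-iwv}_{L^2(B_{2D^2})}\ls1+\sqrt K$. The smallness of $\int\zeta_{D^2}j$ gives $|w|\sqrt{M_0}\ls1+\sqrt K$, and (2) follows.

At $t=0$, the mass of $\{|x\cdot e|\le4D^{3/2},\,|x|\ge D^2/2\}$ has average $O(D^{-1/2})$ over $e$. A cutoff version of this mass changes by $O(\tau D^{\sigma-3/2})$. This proves (3).
\end{proof}
For admissible $e$, we apply Lemma \ref{lem:cut} to $v$ with $a$ replaced by
\[
b=\zeta(|x\cdot e|/D^{3/2})\,a,\qquad\text{where }|y|+\ell\le D^{3/2},\quad|y'|+|\ell'|\ls1.
\]
The lemma remains true with $\Phi_a$ restricted to the slab $|x\cdot e|\le D^{3/2}$, with $\int\psi'\rho$ weighted by the cutoff, and with an extra error $O(D^{-4/3})$. Indeed, the new terms have coefficients $O(D^{-3/2})$, and $D^2b\ge-CD^{-3/2}$. The time integral of the extra error is $O(D^{-3\sigma})$. By (3), also $\cP_b=O(D^{-3\sigma})$ whenever $a$ vanishes on $B_{100D}$.

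\subsection{Decay of the tail}
Put $K_*(s)=\int_{T/2}^{3T}(1+K(t))\Jbr{t-s}^{-1-\delta}dt$.
\begin{lemma}\label{lem:A}
If $t_0$ is good, $|s-t_0|\le2\tau$ and $1\le R\le D$, then $\Theta_R(s)\ls\la^{-1}R^{-\delta}K_*(s)$.
\end{lemma}
\begin{proof}
Let $z,z'$ be as in the definition of $\Theta_R$. We may assume $\int f_z\rho(s)\ge CD^{-\sigma}$, so Lemma \ref{lem:frame} applies at a point within $3D$ of $z$. We work with $v$. Choose an admissible $e$ within angle $1/100$ of $z'-z$. With $y_0=z\cdot e+2R$, the function $f_z$ lives in $\{x\cdot e\le y_0\}$ and $f_{z'}$ lives in $\{x\cdot e\ge y_0+5R\}$.

Let $\gamma=R^{-4\delta}$, $L=(R^2+\gamma^2t^2)^{1/2}$ and $\ell=\sqrt L$. Let $b_\varsigma$ be the weight with $y=y_0+\varsigma L$, and put
\[
F(t)=\max_{\varsigma\in\R}\Big\{\int b_\varsigma\rho-\frac M2L(\varsigma-2)^2\Big\}.
\]
By Lemma \ref{lem:sel}, a maximizer satisfies $1\le\varsigma\le2$ and $m\le5M/\ell$. Since $|\ell''|\ls L^{-3/2}$, Lemma \ref{lem:cut} gives
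\[
F''\ge\frac{c\kappa}R\mathbf 1_{|t|<R}\int f_z\rho\int f_{z'}\rho-C\big(L''+(1+K)L^{-1-\theta/4}+D^{-4/3}\big).
\]
We have $\int L''\le2\gamma$. As $L\gtrsim\max(R,\gamma\Jbr t)$ and $13\delta\le\theta/4$, the integral of the whole error is $O(\gamma K_*(s))$. At $t=\pm\tau$ we have $L\gg D$, so the functions touching $F$ there have derivative $O(\gamma)$. Consequently,
\[
\frac\kappa R\int_{-R}^R\Big(\int f_z\rho\int f_{z'}\rho\Big)dt\ls\gamma K_*(s).
\]
For $|t|\le h=R^{1-2\delta}$, Lemma \ref{lem:frame}(2) shows that the two masses change by $O(R^{-1}h^{1+\delta}K_*(s))=O(R^{-\delta}K_*(s))$. Restricting the integral to $|t|\le h$ proves the lemma.
\end{proof}

Now let $\La$ be large, with $\La/\la\le\log T$. We write $X\lp Y$ for $X\le(\La/\la)^CY$. Assume that
\begin{equation}\label{eq:hyp}
t_0\text{ is good},\qquad K(t_0)\le\La,\qquad\mm(t_0)\ge1/\La.
\end{equation}
\begin{proposition}\label{prop:loc}
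Assume \eqref{eq:hyp}, and put $r_*=D^{\sigma/n}$. Let $v$ and $M_0\ge1/\La$ be given by Lemma \ref{lem:frame}, for $s=t_0$ and a unit disc of maximal mass. After a translation of $v$, the following hold for $|t|\le r_*$ and $1\le R\le20r_*$:
\begin{gather}
\int_{B_{D^2}}|\nabla v|^2\ls\La,\qquad\rho(t,B_{D^2}\setminus B_R)\lp R^{-n},\label{eq:tail}\\
\int_{t-R}^{t+R}\!\int_{7R\le|x|\le17R}(|\nabla v|^2+\rho)\lp R^{1-n}.\label{eq:ann}
\end{gather}
\end{proposition}
\begin{proof}
\emph{Step 1. The kinetic energy.} Let $|t-t_0|\le2\tau$. By \eqref{eq:pair}, Lemma \ref{lem:A} and goodness,
\begin{equation}\label{eq:beta}
\iint_{|x-y|\le D^3}|x-y|^\beta\rho(x)\rho(y)\ls(K_*(t)/\la)^{1/2}.
\end{equation}
Split $\log|x-y|$ with the cutoff $\zeta_{D^2}(x-y)$. The far part has Lipschitz constant $O(D^{-2}\log D)$, so its integral against $\rho\otimes\rho$ changes by $O(1)$ between $t_0$ and $t$. So does $\cL$. The integral of the near part is at least $-C\La^{1/2}$ at time $t_0$. At time $t$ it is at most $C\log(2+K_*(t)/\la)$, by \eqref{eq:beta} and Jensen's inequality. As $\la\log(2+1/\la)$ is bounded, we get
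\[
K(t)\ls\La+\log(2+K_*(t)).
\]
For $|s-t_0|\le\tau$, insert this into the definition of $K_*(s)$ and use $K_*(t)\ls\Jbr{t-s}^{1+\delta}K_*(s)$. The times with $|t-t_0|>2\tau$ contribute $O(1)$. Thus $K_*(s)\ls\La+\log(2+K_*(s))$. So $K_*$ and $K$ are $O(\La)$ on $|s-t_0|\le\tau$.

\emph{Step 2. The center.} We now work with $v$ on $|t|\le\tau$. By \eqref{eq:beta}, there is $c(t)\in B_{100D}$ such that
\[
\mu(t,R):=\rho(t,B_{2D^2}\setminus B(c(t),R))\lp R^{-\beta}.
\]
Let $|t-s|\le h$, where $1\le h\le2\tau$, and let $R=(\La/\la)^Ch$ with $C$ large. A cutoff mass at scale $R/8$ around $c(s)$ changes little between $s$ and $t$. Hence $c$ stays within $R/2$ of $c(s)$ during that time. Differentiating $\int\zeta_R(x-c(s))(x-c(s))\rho$ and using Lemma \ref{lem:frame}(2), we find
\begin{equation}\label{eq:drift}
|c(t)-c(s)|\lp hD^{-1/2}+\sup_{t'}\Big(h\,\mu(t',R/2)^{1/2}+\int_0^{3R}\mu(t',r)dr\Big),
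\end{equation}
where $t'$ lies between $s$ and $t$. In particular, $|c(t)-c(s)|\lp h^{1-\beta/2}$.

\emph{Step 3. Improvement of the decay.} Let $\mu_k(R)=\sup_{|t|\le2^{-k}\tau}\mu(t,R)$, and fix $|s|\le2^{-k-1}\tau$. For $(\La/\la)^C\le R\le100D$, put
\[
\gamma=R^{-\beta\theta/4},\qquad L=(R^2+\gamma^2(t-s)^2)^{1/2}.
\]
Then $|c(t)-c(s)|\le L/2$. Apply Lemma \ref{lem:cut} on $|t-s|\le2^{-k-1}\tau$, with $e$ admissible, $y=c(s)\cdot e+10L$ and $\ell=9L$. The masses in its error terms are $O(\mu_k(R/2)+D^{-8\sigma})$, and they are also $\lp L^{-\beta}$. At the endpoints $L\gg D$. Since $\int L''\le2\gamma$ and $\int L^{-1-\beta\theta/2}\ls\gamma$, we obtain
\[
\int(\Pi/\ell+\Phi_a)dt\lp\gamma\mu_k(R/2)+D^{-2\sigma}.
\]
For $|t-s|\le R$, both $\chi$ and $\psi'$ are bounded below on $3R\le(x-c(s))\cdot e\le18R$. Also $\psi'=0$ on $B(c(t),R/2)$, which has mass at least $M_0/2$. Summing over finitely many directions gives
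\begin{equation}\label{eq:hole}
\frac1R\int_{s-R}^{s+R}\!\int_{6R\le|x-c(s)|\le18R}(|\nabla v|^2+\rho)\lp\gamma\mu_k(R/2)+D^{-2\sigma}.
\end{equation}
By the continuity equation, the mass in $8R\le|x-c(s)|\le16R$ at time $s$ obeys the same bound. Summing over dyadic scales, we get
\[
\mu_{k+1}(8R)\lp R^{-\beta\theta/4}\mu_k(R/2)+D^{-\sigma}.
\]
After a number of steps depending only on $p$, we have $\mu_k(R)\lp R^{-n}+D^{-\sigma}$. Now \eqref{eq:drift} gives $|c(t)-c(0)|\lp1$ for $|t|\le r_*$. Translate $c(0)$ to the origin. Then \eqref{eq:tail} follows, and \eqref{eq:ann} follows from \eqref{eq:hole}; both are trivial for $R\lp1$.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}
Fix $\eps\in(0,1/10)$ and assume \eqref{eq:hyp}. We treat two cases together.
\begin{itemize}
\item[(I)] There is no further assumption, and $\alpha=\La^3$.
\item[(II)] Condition \eqref{eq:near} holds up to time $3T$, the parameters $\eta$ and $\la$ are small in terms of $\eps$ and $\La$, and $\alpha=\sqrt{2\omega}+7\eps$.
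\end{itemize}
From now on, $\lp$ allows a power of $\Xi=e^\alpha\La/\la$. Choose $R_0\lp1$ with $\rho(t,B_{R_0})\ge(1-\eps)M_0$ for $|t|\le r_*$. Put
\[
R_1=\Xi^{C_1},\qquad R=R_1^2,\qquad r_1=e^{2\alpha R},
\]
where $C_1$ is a large constant.

Let $a(x)$ be convex, with $|D^ka|\le H\Jbr x^{(2-k)_+}$ for $k\le4$. For $r\le r_*$, Proposition \ref{prop:loc} and \eqref{eq:GN} give
\begin{equation}\label{eq:locvir}
\frac{d^2}{dt^2}\int\zeta_{8r}a\rho\ge\cQ_a(\zeta_{8r}|v|)-HE_r(t),\qquad\int_{s-r}^{s+r}E_r\lp r^{1-n},
\end{equation}
provided $|s|+r\le r_*$. One may take for $E_r$ a multiple of
\[
\int_{8r\le|x|\le16r}(\rho+|\nabla v|^2+|v|^{p+1})+\rho(t,B_{D^2}\setminus B_{8r})+r/D^2.
\]
The last two terms account for the change in $\Phi_a$.

\subsection{A lower bound for the tail}
\begin{lemma}\label{lem:thick}
If $r_1\le r_*/2$, then every interval $I\subset[-r_*/2,r_*/2]$ of length $4R^3$ satisfies
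\[
\int_I\int_{R\le|x|\le16r_1}|x|\rho\,dx\,dt\ge e^{-2\alpha R}.
\]
\end{lemma}
\begin{proof}
Suppose not, and shift time so that $I$ is centered at $0$. Put $f=\zeta_{8r_1}|v|$.

\emph{Step 1. A uniform bound.} For $a=\psi(|x|-R-4)$, \eqref{eq:GN} gives $\cQ_a(f)\ge-C\La\int_{|x|\ge R}f^2$. So $\int\zeta_{8r_1}a\rho$ and the negative part of its second derivative both have norm $\lp e^{-2\alpha R}$ in $L^1(I)$. Hence
\begin{equation}\label{eq:unif}
\int_{|x|\ge R+6}\zeta_{8r_1}|x|\rho\le R^Ce^{-2\alpha R}\qquad(|t|\le R^3).
\end{equation}

\emph{Step 2. Exponential weights.} Put $\varpi(t)=t^2/R^4$ and
\[
H_q(t)=\int_{B_{R+6}}e^{2qx_1}\rho,\qquad G(q)=\max_{|t|\le R^3}\big(\log H_q(t)-2q\varpi(t)\big).
\]
The function $G$ is convex and $G(0)\le C$. Let $X(q)$ be half its right derivative. Put $q_0=1$ in case (I) and $q_0=\sqrt{2\omega}$ in case (II). For $q_0\le q\le\alpha$ we have $H_q\ge e^{-2qR_0}/2\La\ge e^{-\eps R/2}$ and $-R\le X(q)\le R+6$.

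Let $q_0\le q\le\alpha-\eps$. Take $a(x_1)=e^{2qx_1}$ for $x_1\le R+6$, and continue it by $a''=4q^2h^2$, where $h=e^{qx_1}\zeta((x_1-R-5)_+)$. Put $g=hf$. To $\int\zeta_{8r_1}a\rho$, add a double primitive of the error in \eqref{eq:locvir}, and call the sum $F$. By \eqref{eq:unif} and \eqref{eq:H1}, both $F$ and $\norm g_2^2$ equal $H_q(1+O(e^{-\eps R}))$, and
\[
F''\ge4q^2\int\big((\partial_1g)^2-c_pf^{2\theta}g^2\big)-e^{-\eps R}H_q.
\]
Let $t_q$ maximize $\log F-2q\varpi$. Then $|t_q|\ls R^{5/2}$, so $F''\ls q^2R^{-3}F$ at $t_q$. We work at that time.

Let $m(y)$ be the mass of $f^2$ in the strip $|x_1-\varpi-y|\le1$. The integral of $f^2$ along any horizontal segment across this strip is $O((\La m(y))^{1/2})$. On a unit segment, $\sup g^2\le\int(g^2+2|g\partial_1g|)$. Therefore
\[
c_p\int f^{2\theta}g^2\le\frac12\norm{\partial_1g}_2^2+C\La\norm g_2^2\int m^{\theta/2}d\nu,
\]
where $\nu$ is the law of $y=x_1-\varpi$ under $g^2/\norm g_2^2$.

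Let $0<d\le q$. Up to a factor $2$ and an additive error $O(e^{-\eps R})$, the definition of $G$ and its convexity give
\begin{equation}\label{eq:cher}
\nu(y>X(q+d)+z)\le e^{-2dz},\qquad\nu(y<X(q-d)-z)\le e^{-2dz}.
\end{equation}
So $\nu$ has half of its mass in an interval of length $l=X(q+d)-X(q-d)+4/d$. Since the density of $\nu$ is at most $2\norm{\partial_1g}_2/\norm g_2$, we have $\norm{\partial_1g}_2\gtrsim\norm g_2/l$. Altogether,
\begin{equation}\label{eq:jump}
X(q+d)-X(q-d)+\frac4d\ge c\min\Big\{R^{3/2},\Big(\La\int m^{\theta/2}d\nu\Big)^{-1/2}\Big\}.
\end{equation}

\emph{Step 3. Iteration.} The inequality $G(q_0)\le C+2q_0X(q_0)$ gives
\[
m(y)\ls e^{-2q_0(y-1-X(q_0))}+e^{-\alpha R}.
\]
Suppose $Y=X(q-d)-X(q_0)\ge4$ and $d\le1$. Splitting at $y=X(q_0)+Y/2$ and using \eqref{eq:cher}, we get $\int m^{\theta/2}d\nu\ls e^{-cdY}+e^{-cR}$.

Let $Y_0$ be a large multiple of $\log\La$. We claim that $X(q_*)-X(q_0)\ge Y_0$ for some $q_*\le\alpha-5\eps$. Granting this, apply \eqref{eq:jump} on consecutive intervals starting from $q_*$, with $d_k=\eps2^{-k}$ for $k\ge0$. Their total length is $4\eps$. By induction, the value of $X-X(q_0)$ after $k$ steps is at least $4^kY_0$. The first entry of the minimum in \eqref{eq:jump} cannot interrupt this, because $X-X(q_0)\le3R$ forces $1/d_k\ls\sqrt R$. As $X$ is bounded, this is a contradiction.

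It remains to prove the claim. In case (I), use $m\le M$ and $d=C\La^{1/2}$ in \eqref{eq:jump}. Each step increases $X$ by $c\La^{-1/2}$, so $q_*\ls\La\log\La$ suffices.

In case (II), take $q=q_0+\eps$ and $d=\eps$. At time $t_q$, the function $|v|$ is $\eta$-close to some $Q(\cdot-z)$ with $|z|\le R_0+C$. The standard decay estimate for $Q$ shows that $\int e^{2qx_1}Q^2=\infty$. For each fixed $L$, it follows that $\nu(|y+\varpi-z_1|\le L)\to0$ as $\eta\to0$ and $R\to\infty$. Outside this interval, $m\ls e^{-cL}+\eta^2$. So $\int m^{\theta/2}d\nu$ is as small as we wish, and \eqref{eq:jump} gives the claim with $q_*=q_0+2\eps$.
\end{proof}

\subsection{Tunnelling}
\begin{proposition}\label{prop:tun}
In case \textup{(I)}, $\la\log\log T\ls\La^7$. In case \textup{(II)},
\[
\la\log\log T\le\frac{2\pi\omega}{M_Q}+O(\eps),
\]
where the implied constant does not depend on $\eps$.
\end{proposition}
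\begin{proof}
Put $\alpha_1=\alpha+\eps$ and $k=(1-3\eps)\kappa M_0$. Let $\phi(r)=\alpha_1r$ for $r\le R$. For $r\ge R$, define $q=\phi'+\eps\alpha_1$ by
\[
q(r)^2=(1+\eps)^2\alpha_1^2-2k\log(r/R),
\]
up to the radius $R_2$ where $\phi'$ vanishes. Let $\phi$ be constant beyond $R_2$. Then
\[
\log R_2\le\log R+(1+\eps)^2\alpha_1^2/2k.
\]
Let $a$ be the radial weight with $a(0)=0$, $A=a'$, $A(0)=0$ and $A'=h^2$. Here $h$ is $e^\phi$ times an increasing cutoff which passes from $0$ to $1$ on $[R_1,R_1+1]$.

We have $A'\le2qA$ on $[R,R_2]$. This holds at $R$, and at a zero of $2qA-A'$ the derivative is $A'(q'/q+2\eps\alpha_1)>0$. Since $\phi''=-k/rq$ there, we get
\[
Z(h)\ge-kA/r\qquad(r\ge R_1+1).
\]
Let $r_1\le r_2\le r_*/2$ and $f=\zeta_{8r_2}|v|$. Keep in $\Phi_a$ only the pairs with one point in $B_{R_0}$. As $R_1\gg R_0$, this gives $\Phi_a\ge(1-2\eps)\kappa M_0\int(A/r)f^2$.

On a unit square in $\{r\ge R_1+2\}$, the function $A$ varies by a factor $\lp1$, and $A/r\le A'\ls\alpha_1A$. By \eqref{eq:GN} and \eqref{eq:tail}, on such a square
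\[
\int\Delta a\,f^{p+1}\lp\int r^{-4}A(f^2+|\nabla f|^2).
\]
Since $R_1$ is a large power of $\Xi$, these terms are absorbed by the gradient terms in \eqref{eq:H2} and by $\frac14\eps\kappa M_0\int(A/r)f^2$. So is the term $A/4r^3$. The remaining squares contribute at most $e^{\eps R}$. Therefore
\begin{equation}\label{eq:gain}
\cQ_a(f)\ge\frac{\eps\kappa M_0}2\int_{r\ge R}\frac Arf^2-e^{\eps R}.
\end{equation}

In both cases, $\phi'\ge\alpha_1/2$ on $[R,10R]$. Considering $r\le10R$ and $r\ge10R$ separately, we see that $A/r\ge R^{-C}e^{2\alpha_1R}r$ for $R\le r\le16r_1$. The weight satisfies the hypothesis of \eqref{eq:locvir} with $H=e^{C\alpha_1R_2}$. Take $r_2=H^2$, and suppose that $r_2\le r_*/2$.

By Lemma \ref{lem:thick} and \eqref{eq:gain}, the average of $\cQ_a(f)$ over $|t|\le r_2$ is at least $R^{-C}e^{2\eps R}-e^{\eps R}\ge1$. On the other hand, \eqref{eq:tail} gives $|\cP_{\zeta_{8r_2}a}|\lp H$. Integrating \eqref{eq:locvir}, we obtain $r_2\lp H$, which is false. Thus $H^2>r_*/2$, and
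\[
\log\log T\le\frac{(1+\eps)^2(\alpha+\eps)^2}{2(1-3\eps)\kappa M_0}+C\log\Xi.
\]
In case (I), use $M_0\ge1/\La$. In case (II), use $M_0=M_Q+O(\eta)+o(1)$ and $\la\log\Xi\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\La=c(\la\log\log T)^{1/7}$ with $c$ small. We may assume that $\La$ is large, since otherwise the estimates at time $T$ follow from Lemma \ref{lem:apr}. Proposition \ref{prop:tun} shows that \eqref{eq:hyp} fails on every interval $[T',2T']$ with $e^{\sqrt{\log T}}\le T'\le T$. By Lemma \ref{lem:good} and \eqref{eq:L1},
\[
\int_1^T\mm^\theta\frac{dt}t\ls\sqrt{\log T}+(\La^{-\theta}+\La^{-1})\log T.
\]
Since $t\cL'\le-K+C\mm^\theta(1+K)^\theta\le C\mm^\theta$, we get $\cL(T)\ls\La^{-\theta}\log T$. Then \eqref{eq:L2} gives
\[
\kappa\iint\log^+\frac T{|x-y|}\rho(x)\rho(y)\ls\La^{-\theta}\log T.
\]
A mass $m$ in a disc of radius $T^{1-\eps}$ contributes at least $\kappa m^2\log(T^\eps/2)$ to the left side. This proves the first estimate. The second follows from the same bound, energy conservation and Lemma \ref{lem:apr}.
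\end{proof}

\subsection{Long-lived solutions}
\begin{proposition}\label{prop:long}
Fix $\eps\in(0,1/10)$. For small $\la$ there are radial data $u_0$, converging to $Q$ in $\Sigma$ as $\la\to0$, such that $\norm{\,|u(t)|-Q}_2\to0$ uniformly for
\[
0\le t\le\exp\exp\Big((1-3\eps)\frac{2\pi\omega}{\la M_Q}\Big).
\]
\end{proposition}
\begin{proof}
All functions below are radial, and $M=M_Q$. Put $k=\kappa M$ and $R_*=e^{(1-\eps)\omega/k}$, and let $m(r)$ be the mass outside $B_r$. By Newton's theorem, $\cE=\cE_0-k\int\log^+r\,\rho+W$, where
\[
W=\frac\kappa2\int_0^1(M-m)^2\frac{dr}r+\frac\kappa2\int_1^\infty m^2\frac{dr}r\ge0.
\]

\emph{Step 1. A modified energy.} Choose a smooth $\Psi$ which vanishes on $[0,1]$ and has $\Psi'>0$ on $(1,\infty)$. We require $\Psi'(s)=e^{-(s-1)^{-l}}$ on $(1,2]$, with $l$ large, and $\Psi(s)=\sqrt{2\log s}$ for $s\ge3$. With $s=r/R_*$, put
\[
A=\sqrt k\,\Psi(s),\qquad b(0)=0,\qquad b'=\frac{2k}r\sqrt{1-s^{-2}}\,\mathbf 1_{s>3},
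\]
and $U=-k\log^+r+b-A^2/2$. For $s>3$ we have $AA'=k/r$ and $-2k/rs^2\le U'\le0$. Hence $-(1-\eps/2)\omega\le U\le0$ for small $\la$. Define
\[
J(u)=\cE(u)-\int(Aj_r-b\rho),\qquad J_0(f)=\cE_0(f)+\int Uf^2+W(f),
\]
where $j_r$ is the radial component of $j$. Completing the square shows that $J(u)\ge J_0(|u|)$. Equality holds for nonnegative $u$ supported in $B_{R_*}$.

Let $a'=A$. The Coulomb term in \eqref{eq:vir} equals $\kappa\int A(M-m)\rho/r$. Also, $A'|u_r|^2-b'j_r\ge A'(\partial_r|u|)^2-b'^2\rho/4A'$. Thus \eqref{eq:H2} gives
\[
-J'\ge\int\Gamma\rho-\kappa\int\frac{Am}r\rho-c_p\int\Delta a\,|u|^{p+1},
\]
where
\[
\Gamma=\frac{kA}r-\frac{b'^2}{4A'}+\frac14A'(\log A')''-\frac A{4r^3}.
\]
For $s>3$ the first two terms add up to $kA/rs^2$. Since $kR_*^2$ is large, $\Gamma\ge0$ for $s\ge2$. For $1<s<2$ we have $\Psi\gtrsim(s-1)^{l+1}\Psi'$, so $\Gamma\ge0$ unless $(s-1)^{2l+3}\ls1/kR_*^2$. In that remaining range, $|\Gamma|\le h:=\exp(-R_*^{1-\eps})$ if $l$ is large enough. As long as $\norm{\nabla|u|}_2\ls1$, the radial Sobolev inequality therefore yields
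\begin{equation}\label{eq:J}
J'\ls h+m(R_*)^{1+\theta/2}.
\end{equation}

\emph{Step 2. A variational estimate.} Fix a small $\eta_1>0$. Let $\mathcal N$ be the set of nonnegative $f\in H^1$ of mass $M$ with $\norm{f-Q}_2\le\eta_1$. Put $J_*=\inf_{\mathcal N}J_0$ and
\[
\mathcal N_0=\{f\in\mathcal N:J_0(f)\le J_0(Q)+\kappa\}.
\]
The set $\mathcal N_0$ is bounded in $H^1$, and $J_0(Q)\to\cE_0(Q)$ as $\la\to0$.

For $f\in\mathcal N_0$ and large $L$, let $f_1=\vartheta f$. Here $\vartheta$ decreases from $1$ to $0$ on $[L,L+1]$, and both $\vartheta$ and $\sqrt{1-\vartheta^2}$ are uniformly Lipschitz. Let $g_L$ be the multiple of $f_1$ with mass $M$, and put $m'=M-\norm{f_1}_2^2\in[m(L+1),m(L)]$. We claim that
\begin{equation}\label{eq:fill}
J_0(g_L)\le J_0(f)-c\,m(L+1)+C(m(L)-m(L+1)).
\end{equation}

The IMS formula and the radial Sobolev inequality give
\[
\cE_0(f_1)\le\cE_0(f)+C(m(L)-m(L+1))+CL^{-\theta}m(L).
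\]
Next, $\frac12\norm{\nabla f_1}_2^2-\norm{f_1}_{p+1}^{p+1}=\cE_0(f_1)-c_p\norm{f_1}_{p+1}^{p+1}$. This is at most $-(1-\eps/8)\omega M$ when $\eta_1$, $1/L$ and $\la$ are small, since its value at $Q$ is $-\omega M$. By convexity of the power, normalizing the mass lowers $\cE_0$ by at least $(1-\eps/8)\omega m'$. The term $\int Uf^2$ increases by at most $(1-\eps/2)\omega m'$. Finally, the tail function of $g_L$ is at most that of $f$, so $W$ increases by at most $C\kappa m'$. This proves \eqref{eq:fill}.

Choose $L\in[\kappa^{-1},2\kappa^{-1}]$ with $m(L)-m(L+1)\ls\kappa$. Then $J_0(g_L)\ge\cE_0(g_L)-o(1)$. So \eqref{eq:fill} shows that $m(L+1)\to0$ and that $g_L$ is a minimizing sequence for $\cE_0$. Hence $\mathcal N_0$ shrinks to $Q$ in $L^2$ as $\la\to0$. The bound on $J_0$ then gives convergence in $H^1$.

In particular, $g_L\in\mathcal N$ for all $L$ larger than a constant. Thus $J_0(g_L)\ge J_*$, and iterating \eqref{eq:fill} gives
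\begin{equation}\label{eq:agmon}
m(L)\ls e^{-cL}+J_0(f)-J_*\qquad(f\in\mathcal N_0).
\end{equation}

\emph{Step 3. Conclusion.} Choose $f\in\mathcal N$ with $J_0(f)\le J_*+e^{-R_*}$, and put $u_0=g_{R_*-1}$. By \eqref{eq:fill} and \eqref{eq:agmon}, we have $J(u_0)\le J_*+Ce^{-cR_*}$, and $u_0$ has uniformly exponential tails. So $u_0\to Q$ in $\Sigma$.

As long as $J(u(t))\le J_*+\sqrt h$, continuity keeps $|u(t)|$ in $\mathcal N_0$. Then \eqref{eq:J} and \eqref{eq:agmon} give $J'\ls h^{1/2+\theta/4}$. The bound on $J$ therefore persists for $t\le ch^{-\theta/4}$, which covers the stated interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:life}]
The lower bound is Proposition \ref{prop:long}. For the upper bound, suppose \eqref{eq:near} holds up to a large time $T'$. By \eqref{eq:L1}, there is $T\in[\sqrt{T'},T'/3]$ such that $K$ has bounded average on $[T,2T]$. Fix $\La$ large, depending only on $p$ and $Q$, and assume $\La/\la\le\log T$; otherwise there is nothing to prove. Then $K\le\La$ on half of $[T,2T]$, and $\mm\ge1/\La$ throughout. By Lemma \ref{lem:good}, some $t_0$ satisfies \eqref{eq:hyp}. Case (II) of Proposition \ref{prop:tun} completes the proof.
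\end{proof}

\section{Remarks on the dependence on the power}\label{sec:power}
\begin{proof}[Proof of Corollary \ref{cor:low}]
Let $w$ solve \eqref{eq:SP} with coupling $\la'=\la\varrho^{2/\theta-4}$. Up to a time-dependent phase, $u(t,x)=\varrho^{1/\theta}w(\varrho^2t,\varrho x)$ solves it with coupling $\la$. Since $\theta<1/2$, we can choose $\varrho\to0$ so that $\la'=\pi\omega/(M_Q\log\log t)$. Take $w$ from Proposition \ref{prop:long}. It stays near $Q$ beyond the time $\varrho^2t$, and $\norm{u_0}_\Sigma\ls\varrho^{1/\theta-2}\to0$. At time $t$, the disc of radius $1/\varrho\ll\sqrt t$ carries mass at least
\[
c\varrho^{2/\theta-2}=c'(\log\log t)^{-(3-p)/(4-2p)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Here constants may depend on the solution. Put $s=\log t$ and $Y=\cL+C\log s$, with $C$ large. Let $m_S$ be the masses of the squares in a tiling of side $\sqrt t$. By \eqref{eq:L2}, we have $Y\gtrsim1+K+s\sum m_S^2$. By \eqref{eq:GN}, \eqref{eq:L1} and Young's inequality,
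\[
\frac{dY}{ds}\ls\sum m_S^{1/(1-\theta)}+\frac1s\ls\Big(\frac Ys\Big)^{1/(3-p)}+\frac1s.
\]
The proof of Theorem \ref{thm:all} shows that $Y=o(s)$. Since $1/(3-p)>1$, we obtain $dY/ds\le o(1)Y/s+C/s$, and so $Y\ls s^{\eps'}$ for every $\eps'>0$. Inserting this bound gives $dY/ds\ls1/s$, that is, $Y\ls\log s$. The estimate for the local mass now follows from \eqref{eq:L2}. Finally, $\norm u_4^4\ls\mm(1+K)\to0$.
\end{proof}

\end{document}
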